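\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{fullpage}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bh}{\mathbf h}
\newcommand{\bn}{\mathbf n}
\newcommand{\bk}{\mathbf k}
\newcommand{\bU}{\mathbf U}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[3D compressible full MHD equations]{Stabilization through an effective velocity: a short proof of global well-posedness for the compressible non-resistive MHD system without heat conductivity}
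\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qiao, Sun, Wu and Xu recently proved that the viscous compressible MHD system on $\T^3$, with neither resistivity nor heat conduction, has global decaying solutions near a Diophantine background magnetic field, even if the density is far from constant. We give a short proof of their theorem, with the same rate and the same dependence on the density. An effective velocity that absorbs the linearised pressure and Lorentz forces leads to one energy inequality, valid at every order, in which derivatives of the density occur in a single commutator. At order one this commutator vanishes, so decay is obtained from pointwise bounds on the density alone. At higher orders the commutator is controlled by that decay. The proof needs no time-weighted energy estimate and no \emph{a priori} assumption on a Sobolev norm of the density.
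\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}\label{sec1}

\subsection{The model}
Consider a viscous perfect gas in $\T^3=[-\pi,\pi]^3$ which conducts electricity perfectly and does not conduct heat. Its state is described by the density $\rho$, the velocity $\bu$, the pressure $P$ and the magnetic field $\mathbf H$. Fix $\bar P>0$ and $\bn\in\mathbb R^3$. In terms of $p:=P-\bar P$ and $\bh:=\mathbf H-\bn$, the magnetohydrodynamic (MHD) equations take the form
\begin{equation}\label{mhd}
\left\{
\begin{aligned}
&\rho_t+\dv(\rho\bu)=0,\\
&\rho(\bu_t+\bu\cdot\nabla\bu)-\mu\Delta\bu-(\mu+\lambda)\nabla\dv\bu
+\nabla\big(p+\tfrac12|\bh|^2+\bn\cdot\bh\big)=(\bh+\bn)\cdot\nabla\bh,\\
&p_t+\bu\cdot\nabla p+\gamma(\bar P+p)\dv\bu=(\gamma-1)\mathcal Q(\bu),\\
&\bh_t+\bu\cdot\nabla\bh=(\bh+\bn)\cdot\nabla\bu-(\bh+\bn)\dv\bu,\\
&\dv\bh=0,\qquad (\rho,\bu,p,\bh)|_{t=0}=(\rho_0,\bu_0,p_0,\bh_0).
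\end{aligned}
\right.
\end{equation}
Here $\mu>0$, $\mu+\lambda>0$, $\gamma>1$, and
$\mathcal Q(\bu):=\frac\mu2|\nabla\bu+(\nabla\bu)^T|^2+\lambda(\dv\bu)^2$ is the viscous heating.

\subsection{Stabilization by a background magnetic field}
Only the velocity equation in \eqref{mhd} is dissipative. Any decay of $p$ and $\bh$ has to come from their coupling with $\bu$, and this coupling degenerates on Fourier modes orthogonal to $\bn$. We therefore assume the \emph{Diophantine condition}: for some $c>0$ and $r>2$,
\begin{equation}\label{dioph}
|\bn\cdot\bk|\ge c|\bk|^{-r}\qquad\text{for all }\bk\in\mathbb Z^3\setminus\{0\}.
\end{equation}
The vectors $\bn$ excluded by this assumption form a set of measure zero.

\subsection{Known results}
\noindent\textbf{The incompressible and isentropic cases.}
Chen, Zhang and Zhou \cite{CZZ} used \eqref{dioph}, through a Poincar\'e inequality with loss of derivatives, to prove stability for incompressible MHD with partial diffusion. Wu and Zhai \cite{WZ} treated the isentropic non-resistive system in $H^N$, $N\ge4r+7$, for nearly constant densities. The regularity was lowered to $N>3r+3$ in \cite{XJL} for incompressible flows and in \cite{JLX} for isentropic flows. A rational background field is considered in \cite{LLWX} under a symmetry assumption.

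\medskip
\noindent\textbf{The full system.}
With heat conduction, stability is proved in \cite{LXZ} on $\T^3$ under \eqref{dioph}, and in \cite{QSWX2} on $\T^2$ near the field $(0,1)$. The system \eqref{mhd} was solved by Qiao, Sun, Wu and Xu \cite{QSWX}, who also allowed large variations of the density. Their proof couples energies of two orders $M$ and $N$. It propagates an $H^M$ bound on $\rho$ as part of the bootstrap, and it uses time-weighted estimates of order $M$ to offset the growth of $\rho$ in $H^N$. Our purpose is to give a simpler proof of their theorem.

\subsection{Notation}
For $s\in\mathbb R$ we use the following scalar product and norm on $H^s(\T^3)$:
\[
\langle f,g\rangle_s:=(2\pi)^3\sum_{\bk\in\mathbb Z^3}(1+|\bk|^2)^s\hat f(\bk)\cdot\overline{\hat g(\bk)},
\qquad \|f\|_s^2:=\langle f,f\rangle_s .
\]
Thus $|\langle f,g\rangle_s|\le\|f\|_{s+1}\|g\|_{s-1}$. By \emph{interpolation} we mean the inequality
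$\|f\|_{(1-\theta)a+\theta b}\le\|f\|_a^{1-\theta}\|f\|_b^\theta$, $0\le\theta\le1$. For integers $s\ge0$ there are positive integers $c_{s,\alpha}$ such that
\begin{equation}\label{norm}
\langle f,g\rangle_s=\sum_{|\alpha|\le s}c_{s,\alpha}\int\partial^\alpha f\cdot\partial^\alpha g\,dx .
\end{equation}
Spatial integrals are over $\T^3$, and $[\partial^\alpha,f]g:=\partial^\alpha(fg)-f\partial^\alpha g$.

The letters $C$ and $c_0$ denote positive constants that depend only on
\begin{equation}\label{param}
r,\ c,\ |\bn|,\ N,\ \mu,\ \lambda,\ \gamma,\ \bar P,\ \underline\rho,\ \bar\rho ,
\end{equation}
where $N,\underline\rho,\bar\rho$ are as in Theorem \ref{main}. In particular, they do not depend on derivatives of $\rho_0$. We write $f\lesssim g$ if $f\le Cg$, and $f\sim g$ if $f\lesssim g\lesssim f$.

\subsection{Main result}

\begin{theorem}\label{main}
Let $\bn$ satisfy \eqref{dioph}, and let $M,N$ be integers with
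\[
M\ge4,\qquad N>M+2(r+1).
\]
Let $(\rho_0,\bu_0,p_0,\bh_0)\in H^N(\T^3)$ satisfy $0<\underline\rho\le\rho_0\le\bar\rho$, $\dv\bh_0=0$ and
\begin{equation}\label{means}
\int\rho_0\bu_0\,dx=\int\bh_0\,dx=0,\qquad
\frac{\gamma-1}2\|(\sqrt{\rho_0}\,\bu_0,\bh_0)\|_0^2+\int p_0\,dx=0 .
\end{equation}
Put $M_\rho:=\|\rho_0\|_M^{\frac{4M-4}{2M-5}}+\|\rho_0\|_M^{2(M-1)}+1$. There is $\epsilon>0$, depending only on \eqref{param} and $\|\rho_0\|_N$, with the following property. If
\[
\|(\bu_0,p_0,\bh_0)\|_N\le\epsilon,
\]
then \eqref{mhd} has a unique solution $(\rho,\bu,p,\bh)\in C([0,\infty);H^N(\T^3))$, and for all $t\ge0$,
\begin{align}
&\tfrac23\underline\rho\le\rho(t,\cdot)\le\tfrac32\bar\rho,\qquad
\|\rho(t)\|_M^2\le2\|\rho_0\|_M^2,\label{T1}\\
&\sup_{\tau\in[0,t]}\|\rho(\tau)\|_N^2\lesssim\|\rho_0\|_N^2(1+\epsilon t),\label{T2}\\
&\|(\bu,p,\bh)(t)\|_M^2\lesssim
\Big(t+\big(M_\rho\|(\bu_0,p_0,\bh_0)\|_M^2\big)^{-\frac{r+1}{N-M}}\Big)^{-\frac{N-M}{r+1}},\label{T3}\\
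&\sup_{\tau\ge0}\|(\bu,p,\bh)(\tau)\|_N^2+\int_0^\infty\big(\|\bu_t\|_{N-1}^2+\|\bu\|_{N+1}^2\big)\,d\tau\le\epsilon .\label{T4}
\end{align}
\end{theorem}

The right-hand side of \eqref{T3} is understood to be $0$ when $(\bu_0,p_0,\bh_0)=0$.

\begin{remark}
This is \cite[Theorem 1.1]{QSWX}, where $M\ge r+1$ is assumed. Since $r>2$, that assumption implies $M\ge4$. For $r>3$ the range above is larger, as it allows every integer $N>2r+6$.
\end{remark}

\begin{remark}
In \cite[Theorem 1.1]{QSWX} the left-hand side of \eqref{T3} is printed with a supremum over $[0,t]$. This is a misprint, because that supremum cannot tend to zero for nonzero data. The estimate proved in \cite[Lemma 3.8]{QSWX} is \eqref{T3}.
\end{remark}

\subsection{The stabilizing mechanism at the linear level}\label{sub-lin}
Set $a:=(\gamma\bar P)^{1/2}$, $\bw:=(p/a,\bh)$ and $\bU:=(\bu,\bw)$, so that $\|\bU\|_s\sim\|(\bu,p,\bh)\|_s$. Define
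\[
A\bu:=-\mu\Delta\bu-(\mu+\lambda)\nabla\dv\bu,\qquad
B\bu:=(a\dv\bu,\ \bn\dv\bu-\bn\cdot\nabla\bu).
\]
The adjoint of $B$, for each of the products $\langle\cdot,\cdot\rangle_s$, is
\[
B^*\bw=\bn\cdot\nabla\bh-\nabla(p+\bn\cdot\bh).
\]
With the abbreviation $\bZ:=\rho(\bu_t+\bu\cdot\nabla\bu)$, the equations $\eqref{mhd}_{2,3,4}$ become
\begin{equation}\label{sys}
\bZ+A\bu-B^*\bw=\bF,\qquad \bw_t+\bu\cdot\nabla\bw+B\bu=\bG .
\end{equation}
The terms on the right are quadratic and do not contain $\rho$:
\[
\bF:=\bh\cdot\nabla\bh-\tfrac12\nabla|\bh|^2,\qquad
\bG:=\Big(\frac{(\gamma-1)\mathcal Q(\bu)-\gamma p\dv\bu}{a},\ \bh\cdot\nabla\bu-\bh\dv\bu\Big).
\]
The symbol of $A$ is $\mu|\bk|^2I+(\mu+\lambda)\bk\otimes\bk$. Hence $A$ is invertible on fields of zero mean, and
\begin{equation}\label{ell}
\langle Af,f\rangle_s\sim\|\nabla f\|_s^2,\qquad \|A^{-1}B^*g\|_{s+1}\lesssim\|g\|_s .
\end{equation}
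We can thus define the \emph{effective velocity}
\begin{equation}\label{eff}
\bv:=\bu-A^{-1}B^*\bw,\qquad\text{for which}\qquad A\bv=\bF-\bZ .
\end{equation}

To see its use, drop the quadratic terms and freeze $\rho=\rho_0(x)$. Then $\bv$ solves the parabolic equation $\bv_t+\rho_0^{-1}A\bv=A^{-1}B^*B\bu$, and
\begin{align*}
\tfrac12\tfrac d{dt}\|(\sqrt{\rho_0}\,\bu,\bw)\|_0^2+\langle A\bu,\bu\rangle_0&=0,\\
\tfrac12\tfrac d{dt}\langle A\bv,\bv\rangle_{s-1}+\langle\rho_0^{-1}A\bv,A\bv\rangle_{s-1}&=\langle A^{-1}B^*B\bu,A\bv\rangle_{s-1},\\
\tfrac12\tfrac d{dt}\|\bw\|_s^2+\langle A\bu,\bu\rangle_s&=\langle A\bv,\bu\rangle_s .
\end{align*}
The three energies together control $\|\bU\|_s^2$. The source in the third identity is controlled by the dissipation in the second, and the source in the second is of lower order. The density is differentiated only in the term $\langle\rho_0^{-1}A\bv,A\bv\rangle_{s-1}$, and for $s=1$ it is not differentiated at all.

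\subsection{Difficulties and strategy of the proof}
The derivatives of $\rho$ are large, and the highest ones may grow in time. We keep them out of the argument until decay has been established.

\medskip
\noindent\textbf{Step 1: one energy inequality.}
The identities above have a nonlinear version for each $1\le s\le N$. Its only error terms are a cubic term and the square of a commutator $\cC_s$, with $\cC_1=0$ (Lemma \ref{L-energy}).

\medskip
\noindent\textbf{Step 2: decay.}
For $s=1$ the dissipation controls $\|\bU\|_{-r}^2$. Interpolation with the $H^N$ bound then gives the decay of all intermediate norms (Lemma \ref{L-decay}).

\medskip
\noindent\textbf{Step 3: the density and the higher orders.}
The decay yields the bounds on $\rho$ (Lemma \ref{L-rho}). With these, $\cC_s$ is absorbed by one argument for all $4\le s\le N$ (Proposition \ref{P-high}).

\medskip
Several ideas are borrowed. The effective velocity comes from the work of Hoff \cite{Hoff} and Haspot \cite{Has} on the compressible Navier--Stokes equations, and the gradient part of \eqref{eff} was used for isentropic MHD in \cite{WZ}. Playing the decay of a low norm against a bound on a high norm is the two-tier method; see \cite{GT}, and \cite{CZZ} in the Diophantine setting. From \cite{QSWX} we take the pressure formulation, the use of the total energy to control $\int p\,dx$, the interpolation of the density commutator down to $L^2$, and the plan of balancing the growth of $\|\rho\|_N$ against decay. No estimate of \cite{QSWX} is assumed.

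The simplification has two sources: the whole linear force is put into $\bv$, and decay is proved at order one through a negative norm. The first removes the higher-order estimate of $\sqrt\rho\,\partial^\alpha\bu$, with its commutators, as well as all cross terms in the energy. The second removes the separate decay argument of order $M$ and the \emph{a priori} assumption on $\|\rho\|_M$. The resulting decay also makes time-weighted energy estimates unnecessary.

\subsection{Organization of the paper}
The standard tools are recalled in Section \ref{sec2}. Steps 1--3 are carried out in Section \ref{sec3}, and Section \ref{sec4} concludes by a continuity argument.

\section{Preliminaries}\label{sec2}

We begin with Moser's calculus inequalities. They will be combined without comment with the embedding $\|f\|_{L^\infty}\lesssim\|f\|_2$.

\begin{lemma}[see {\cite[Proposition 2.1]{Maj}}]\label{L-moser}
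Let $0\le s\le N$ be an integer. Then
\begin{align}
\|fg\|_s&\lesssim\|f\|_{L^\infty}\|g\|_s+\|f\|_s\|g\|_{L^\infty},\label{prod}\\
\|[\partial^\alpha,f]g\|_0&\lesssim\|\nabla f\|_{L^\infty}\|g\|_{s-1}+\|f\|_s\|g\|_{L^\infty}
&&\text{if }|\alpha|\le s,\label{comm}\\
\|f^{-1}\|_s&\lesssim\|f\|_s&&\text{if }\tfrac12\underline\rho\le f\le2\bar\rho.\label{inv}
\end{align}
\end{lemma}

They give the usual estimate for transport equations.

\begin{lemma}\label{L-transp}
Let $f,\bu\in C([0,T];H^N)$ and $g\in L^1(0,T;H^N)$ satisfy $f_t+\bu\cdot\nabla f=g$. For each integer $1\le s\le N$, the function $\|f\|_s^2$ is absolutely continuous and
\[
\frac12\frac d{dt}\|f\|_s^2\le\langle g,f\rangle_s+C\big(\|\bu\|_3\|f\|_s+\|f\|_3\|\bu\|_s\big)\|f\|_s .
\]
\end{lemma}

\begin{proof}
For $|\alpha|\le s$ we have
\[
\frac12\frac d{dt}\|\partial^\alpha f\|_0^2
=\int\Big(\partial^\alpha g-\sum_j[\partial^\alpha,u_j]\partial_jf+\tfrac12(\dv\bu)\partial^\alpha f\Big)\cdot\partial^\alpha f\,dx .
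\]
When $|\alpha|=N$, this is justified by mollification and Friedrichs' commutator lemma, since $\bu$ is Lipschitz in $x$. Now apply \eqref{comm} and sum as in \eqref{norm}.
\end{proof}

The Diophantine condition is used only in the next lemma. It is a negative-norm form of the inequality of \cite{CZZ}; the orthogonality in its proof also appears in \cite[Lemma 3.6]{QSWX}.

\begin{lemma}\label{L-dioph}
If $\bw=(p/a,\bh)\in H^1$ and $\dv\bh=0$, then $\|\bw\|_{-r}\lesssim\|B^*\bw\|_0+|\int\bw\,dx|$.
\end{lemma}

\begin{proof}
Let $\bk\ne0$. Since $\bk\cdot\hat\bh(\bk)=0$, condition \eqref{dioph} gives
\[
|\widehat{B^*\bw}(\bk)|^2=|\bn\cdot\bk|^2|\hat\bh|^2+|\bk|^2|\hat p+\bn\cdot\hat\bh|^2
\ge c_0|\bk|^{-2r}|\hat\bw(\bk)|^2 .
\]
Sum over $\bk\neq0$ and add the zero mode.
\end{proof}

Finally, \eqref{mhd} consists of transport equations for $(\rho,p,\bh)$, whose sources are smooth functions of $(\rho,p,\bh,\nabla\bu)$, and a strongly parabolic system for $\bu$. The constraint is propagated, because $(\dv\bh)_t+\dv(\bu\dv\bh)=0$. As in \cite{QSWX,WZ}, we may therefore use the classical local theory of symmetric hyperbolic--parabolic systems, in its periodic form.

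\begin{lemma}[\cite{VH}, {\cite[Chapter II]{Kaw}}]\label{L-local}
Let $m\ge4$ be an integer, and let $(\rho_0,\bu_0,p_0,\bh_0)\in H^m$ with $\min\rho_0>0$ and $\dv\bh_0=0$. There is $T>0$ such that \eqref{mhd} has a unique solution with
\[
\rho>0,\qquad(\rho,\bu,p,\bh)\in C([0,T];H^m),\qquad\bu\in L^2(0,T;H^{m+1}).
\]
The time $T$ depends on the data only through upper bounds for their $H^m$ norm and for $\|\rho_0^{-1}\|_{L^\infty}$.
\end{lemma}

\section{\emph{A priori} estimates}\label{sec3}

Let $M$, $N$ and the data be as in Theorem \ref{main}. Throughout this section we consider a solution on an interval $[0,T]$ in the class of Lemma \ref{L-local} with $m=N$. The equations then give $\bU_t,\bZ\in L^2(0,T;H^{N-1})$. For integers $1\le s\le N$ define
\begin{gather*}
D_s:=\|\bu\|_{s+1}^2+\|\bZ\|_{s-1}^2,\qquad
Y_s=Y_s(T):=\sup_{[0,T]}\|\bU\|_s^2+\int_0^TD_s\,dt,\\
\cC_s:=\sum_{|\alpha|\le s-1}\|[\partial^\alpha,\rho^{-1}]\bZ\|_0 .
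\end{gather*}
Note that $\cC_1=0$. The standing assumption of this section is
\begin{equation}\label{boot}
\tfrac12\underline\rho\le\rho\le2\bar\rho\ \text{ on }[0,T]\times\T^3,\qquad
Y_N(T)\le\delta^2,\qquad\text{where }\ \delta:=\frac{\delta_0}{1+\|\rho_0\|_N}.
\end{equation}
The number $\delta_0\in(0,1)$ will be decreased finitely many times, in terms of \eqref{param} only. All constants are independent of $\delta_0$ and $T$.

The entries of $\bG$ are sums of products of the types $\nabla\bu\,\nabla\bu$ and $\bw\,\nabla\bu$. Hence \eqref{prod} gives, for $1\le s\le N$,
\begin{equation}\label{nonlin}
\|(\bF,\bG,\bu\cdot\nabla\bU)\|_{s-1}\lesssim\|\bU\|_3\|\bU\|_s,\qquad
\|\bG\|_s\lesssim\|\bU\|_3\big(\|\bu\|_{s+1}+\|\bw\|_s\big).
\end{equation}

We first record what the dissipation controls.

\begin{lemma}\label{L-coerc}
For $0\le s\le N$ we have
\begin{equation}\label{coerc}
\|\bu\|_{s+1}^2\lesssim\langle A\bu,\bu\rangle_s,\qquad \|\bU\|_{-r}^2\lesssim D_1 .
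\end{equation}
\end{lemma}

\begin{proof}
The equations for $\rho\bu$ and $\bh$ can be written in divergence form, so $\int\rho\bu\,dx$ and $\int\bh\,dx$ are conserved. Next, test $\eqref{mhd}_2$ with $\bu$ and $\eqref{mhd}_4$ with $\bh$, and add; the magnetic terms cancel because $\dv\bh=0$. Also integrate $\eqref{mhd}_3$, using $\int\mathcal Q(\bu)\,dx=\langle A\bu,\bu\rangle_0$. The two computations give
\[
\frac12\frac d{dt}\|(\sqrt\rho\,\bu,\bh)\|_0^2
=\int p\dv\bu\,dx-\langle A\bu,\bu\rangle_0
=-\frac1{\gamma-1}\frac d{dt}\int p\,dx .
\]
Thus \eqref{means} holds at all times. In particular, $\int\rho\bu\,dx=0$ and $|\int\bw\,dx|\lesssim\|\bU\|_0^2$.

The average $\bar\bu$ of $\bu$ satisfies $\bar\bu\int\rho\,dx=\int\rho(\bar\bu-\bu)\,dx$. Hence $|\bar\bu|\lesssim\|\nabla\bu\|_0$ by Poincar\'e's inequality, and the first claim follows from \eqref{ell}.

Since $B^*\bw=\bZ+A\bu-\bF$ and $\|\bF\|_0\lesssim\|\bU\|_2^2$, Lemma \ref{L-dioph} and interpolation yield
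\[
\|\bU\|_{-r}\lesssim D_1^{1/2}+\|\bU\|_2^2\le D_1^{1/2}+\|\bU\|_{r+4}\|\bU\|_{-r}.
\]
As $\|\bU\|_{r+4}\le\|\bU\|_N\le\delta_0$, the last term is absorbed for small $\delta_0$.
\end{proof}

The next lemma is the only energy estimate for $\bU$ that we need.

\begin{lemma}\label{L-energy}
For each integer $1\le s\le N$ there is an absolutely continuous function $E_s\sim\|\bU\|_s^2$ such that
\begin{equation}\label{energy}
\frac d{dt}E_s+D_s\lesssim\cC_s^2+\|\bU\|_3\|\bU\|_s^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\cN:=\|\bU\|_3\|\bU\|_s^2$. Since $\|\bU\|_3\le1$, we also have $\|\bU\|_3^2\|\bU\|_s^2\le\cN$.

\smallskip
\noindent\emph{The basic energy.}
Test \eqref{sys} with $(\bu,\bw)$ in $L^2$. The terms containing $B$ and $B^*$ cancel, and $\langle\bZ,\bu\rangle_0=\frac12\frac d{dt}\|\sqrt\rho\,\bu\|_0^2$ by $\eqref{mhd}_1$. With \eqref{coerc} and \eqref{nonlin} we obtain
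\begin{equation}\label{e1}
\frac d{dt}\|(\sqrt\rho\,\bu,\bw)\|_0^2+c_0\|\bu\|_1^2
\le2\langle\bF,\bu\rangle_0+2\langle\bG-\bu\cdot\nabla\bw,\bw\rangle_0\lesssim\cN .
\end{equation}

\smallskip
\noindent\emph{The effective velocity.}
By \eqref{eff}, $\bv_t=\rho^{-1}\bZ-\mathbf g$ with $\mathbf g:=\bu\cdot\nabla\bu+A^{-1}B^*\bw_t$. From \eqref{sys}, \eqref{ell} and \eqref{nonlin},
\[
\|\mathbf g\|_{s-1}^2+\|\bF\|_{s-1}^2\lesssim\|\bu\|_s^2+\cN .
\]
Because $\bv\in L^2(0,T;H^{s+1})$ and $\bv_t\in L^2(0,T;H^{s-1})$, the function $\langle A\bv,\bv\rangle_{s-1}$ is absolutely continuous, and
\[
\frac12\frac d{dt}\langle A\bv,\bv\rangle_{s-1}=\langle\bv_t,A\bv\rangle_{s-1}
=\langle\rho^{-1}\bZ-\mathbf g,\ \bF-\bZ\rangle_{s-1}.
\]
By \eqref{norm}, \eqref{boot} and the definition of $\cC_s$,
\begin{equation}\label{gard}
\|\rho^{-1}\bZ\|_{s-1}\lesssim\|\bZ\|_{s-1}+\cC_s,\qquad
\langle\rho^{-1}\bZ,\bZ\rangle_{s-1}\ge\frac1{2\bar\rho}\|\bZ\|_{s-1}^2-C\cC_s\|\bZ\|_{s-1}.
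\end{equation}
Young's inequality therefore gives
\begin{equation}\label{e2}
\frac d{dt}\langle A\bv,\bv\rangle_{s-1}+c_0\|\bZ\|_{s-1}^2\lesssim\|\bu\|_s^2+\cC_s^2+\cN .
\end{equation}

\smallskip
\noindent\emph{The pressure and the magnetic field.}
The first equation of \eqref{sys} shows that
\[
\langle B\bu,\bw\rangle_s=\langle\bu,B^*\bw\rangle_s=\langle A\bu,\bu\rangle_s+\langle\bu,\bZ-\bF\rangle_s .
\]
Applying Lemma \ref{L-transp} to the second equation, we find
\[
\frac12\frac d{dt}\|\bw\|_s^2+\langle A\bu,\bu\rangle_s
\le\|\bu\|_{s+1}\|\bZ-\bF\|_{s-1}+\|\bG\|_s\|\bw\|_s+C\cN .
\]
By \eqref{coerc}, \eqref{nonlin} and Young's inequality,
\begin{equation}\label{e3}
\frac d{dt}\|\bw\|_s^2+c_0\|\bu\|_{s+1}^2\lesssim\|\bZ\|_{s-1}^2+\cN .
\end{equation}

\smallskip
\noindent\emph{Conclusion.}
Multiply \eqref{e3} by $a_1:=2/c_0$ and add \eqref{e2} multiplied by a large constant $a_2$. This gives
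\[
\frac d{dt}\big(a_1\|\bw\|_s^2+a_2\langle A\bv,\bv\rangle_{s-1}\big)+2\|\bu\|_{s+1}^2+\|\bZ\|_{s-1}^2
\le C\big(\|\bu\|_s^2+\cC_s^2+\cN\big).
\]
By interpolation, $C\|\bu\|_s^2\le\|\bu\|_{s+1}^2+C'\|\bu\|_1^2$. Adding \eqref{e1} multiplied by a large constant $a_3$, we obtain \eqref{energy} for
\[
E_s:=a_1\|\bw\|_s^2+a_2\langle A\bv,\bv\rangle_{s-1}+a_3\|(\sqrt\rho\,\bu,\bw)\|_0^2 .
\]
Finally, \eqref{ell} gives $\langle A\bv,\bv\rangle_{s-1}\sim\|\nabla\bv\|_{s-1}^2$ and $\|\bu-\bv\|_s\lesssim\|\bw\|_s$. Hence $E_s\sim\|\bU\|_s^2$.
\end{proof}

We now take $s=1$. Up to this point no bound on a derivative of $\rho$ has been used, and none is used in the next proof.

\begin{lemma}\label{L-decay}
For $t\in[0,T]$ and $1\le s\le N$,
\begin{equation}\label{decay}
\|\bU(t)\|_s^2\lesssim\delta^2(1+t)^{-\frac{N-s}{r+1}} .
\end{equation}
Moreover,
\begin{equation}\label{ints}
\int_0^TD_1\,dt\lesssim\|\bU_0\|_1^2,\qquad
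\int_0^Tt\|\bU\|_M^2\,dt\lesssim\delta^2,\qquad
\int_0^T\big(\|\bU\|_M+\|\bu\|_{M+1}\big)\,dt\lesssim\delta .
\end{equation}
\end{lemma}

\begin{proof}
Interpolate each of the three factors in $\|\bU\|_3\|\bU\|_1^2$ between $H^{-r}$ and $H^{2r+5}$. Since $2r+5\le N$, \eqref{coerc} gives
\[
\|\bU\|_3\|\bU\|_1^2\le\|\bU\|_{2r+5}\|\bU\|_{-r}^2\lesssim\delta_0D_1 .
\]
As $\cC_1=0$, for small $\delta_0$ the inequality \eqref{energy} becomes
\[
\frac d{dt}E_1+\frac12D_1\le0 .
\]
This proves the first bound in \eqref{ints}. Next,
\[
E_1\lesssim\|\bU\|_{-r}^{\frac{2(N-1)}{N+r}}\|\bU\|_N^{\frac{2(r+1)}{N+r}}
\lesssim\delta^2\big(\delta^{-2}D_1\big)^{\frac{N-1}{N+r}} .
\]
So $y:=\delta^{-2}E_1$ satisfies $y'+c_0y^{1+\frac{r+1}{N-1}}\le0$ and $y(0)\lesssim1$, whence $y(t)\lesssim(1+t)^{-\frac{N-1}{r+1}}$. This is \eqref{decay} for $s=1$. The other cases follow by interpolation with $\|\bU\|_N\le\delta$.

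Put $q:=\frac{N-M}{r+1}$, so that $q>2$. The bounds on $\|\bU\|_M$ in \eqref{ints} follow from \eqref{decay} with $s=M$. To treat $\|\bu\|_{M+1}$, split the Fourier series at $(1+|\bk|^2)^{1/2}=L:=(1+t)^{\frac1{4(r+1)}}$:
\[
\|\bu\|_{M+1}\le L^M\|\bu\|_1+L^{M-N}\|\bu\|_{N+1}
\lesssim\delta(1+t)^{-q/2}+(1+t)^{-q/4}\|\bu\|_{N+1}.
\]
Here we used \eqref{decay} with $s=1$ and the inequality $2(N-1)-M\ge2(N-M)$. Since $q>2$ and $\int_0^T\|\bu\|_{N+1}^2\,dt\le\delta^2$, the Cauchy--Schwarz inequality shows that the right-hand side has integral at most $C\delta$.
\end{proof}

The bounds on the density can now be read off from its equation.

\begin{lemma}\label{L-rho}
The bounds \eqref{T1} hold on $[0,T]$. In addition, for $t\in[0,T]$ and integers $4\le s\le N$,
\begin{equation}\label{rho}
\|\rho(t)\|_3\lesssim\|\rho_0\|_3,\qquad \|\rho(t)\|_s^2\lesssim\|\rho_0\|_s^2(1+tY_s).
\end{equation}
\end{lemma}

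\begin{proof}
Along a particle path, $\log\rho$ changes by at most $\int_0^T\|\dv\bu\|_{L^\infty}dt$. By \eqref{ints}, therefore, $e^{-C\delta}\underline\rho\le\rho\le e^{C\delta}\bar\rho$. Lemma \ref{L-transp} with $g=-\rho\dv\bu$, together with \eqref{prod}, gives
\begin{equation}\label{rho-ode}
\frac d{dt}\|\rho\|_s\lesssim\|\bu\|_3\|\rho\|_s+\|\bu\|_{s+1}\|\rho\|_3,\qquad3\le s\le N .
\end{equation}
For $3\le s\le M$ the right-hand side is at most $2\|\bu\|_{M+1}\|\rho\|_s$, so $\|\rho(t)\|_s\le e^{C\delta}\|\rho_0\|_s$ by \eqref{ints}. For small $\delta_0$ this proves \eqref{T1} and the first bound in \eqref{rho}. Returning to \eqref{rho-ode} for general $s$ and using Gronwall's inequality, we get
\[
\|\rho(t)\|_s\lesssim\|\rho_0\|_s+\|\rho_0\|_3\int_0^t\|\bu\|_{s+1}\,d\tau
\le\|\rho_0\|_s\big(1+\sqrt{tY_s}\big).\qedhere
\]
\end{proof}

This proof works for any positive weights in \eqref{norm}. The factor $2$ in \eqref{T1} is thus also valid for the other usual choices of norm on $H^M$.

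It remains to estimate the commutator.

\begin{proposition}\label{P-high}
For each integer $4\le s\le N$,
\begin{equation}\label{high}
Y_s+\int_0^T\|\bu_t\|_{s-1}^2\,dt\lesssim\|\bU_0\|_s^2+\|\rho_0\|_s^{2(s-1)}\|\bU_0\|_1^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $K:=\|\rho_0\|_s$, so that $K\delta\le\delta_0$. By \eqref{comm}, \eqref{inv} and \eqref{rho},
\[
\cC_s^2\lesssim\|\rho\|_3^2\|\bZ\|_{s-2}^2+\|\rho\|_s^2\|\bZ\|_2^2
\lesssim K^2\|\bZ\|_{s-2}^2+K^2Y_s\,t\|\bU\|_M^2 .
\]
In the last step we used $\|\bZ\|_2\le\|\bZ\|_{s-2}$ and, in the term with the factor $t$, the bound $\|\bZ\|_2\lesssim\|\bU\|_4\le\|\bU\|_M$ given by \eqref{sys} and \eqref{nonlin}. For any $\eta>0$, interpolation and Young's inequality give
\[
CK^2\|\bZ\|_{s-2}^2\le CK^2\|\bZ\|_0^{\frac2{s-1}}\|\bZ\|_{s-1}^{\frac{2(s-2)}{s-1}}
\le\eta D_s+C_\eta K^{2(s-1)}D_1 .
\]
It follows from \eqref{ints} that
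\begin{equation}\label{cint}
\int_0^T\cC_s^2\,dt\le(\eta+C\delta_0^2)Y_s+C_\eta K^{2(s-1)}\|\bU_0\|_1^2 .
\end{equation}
On the other hand, integrating \eqref{energy} and using $\int_0^T\|\bU\|_3\,dt\lesssim\delta_0$, we have
\[
Y_s\lesssim\|\bU_0\|_s^2+\int_0^T\cC_s^2\,dt+\delta_0Y_s .
\]
Insert \eqref{cint} and take $\eta$ and $\delta_0$ small. Since $Y_s$ is finite, the terms containing $Y_s$ on the right are absorbed. This proves \eqref{high} for $Y_s$.

Finally, $\bu_t=\rho^{-1}\bZ-\bu\cdot\nabla\bu$. Hence $\|\bu_t\|_{s-1}^2\lesssim D_s+\cC_s^2$ by \eqref{gard}, \eqref{prod} and $\|\bu\|_3\le1$. The bound on $\bu_t$ now follows from \eqref{cint} and the bound on $Y_s$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

Fix $\delta_0$ as required in Section \ref{sec3}, and let $\delta$ be as in \eqref{boot}. Lemma \ref{L-local} with $m=N$ provides a solution on a maximal interval $[0,T_{\max})$. It is unique among solutions that are continuous with values in $H^N$, since any such solution lies in the class of Lemma \ref{L-local} with $m=N-1$.

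By Proposition \ref{P-high}, there is a constant $C_*$, depending only on \eqref{param}, such that
\begin{equation}\label{close}
Y_N(T)+\sup_{[0,T]}\|p\|_N^2+\int_0^T\|\bu_t\|_{N-1}^2\,dt\le C_*\big(1+\|\rho_0\|_N^{2(N-1)}\big)\epsilon^2
\end{equation}
whenever $T<T_{\max}$ and \eqref{boot} holds. Enlarging $C_*$, we may also assume that $\|\bU_0\|_N^2\le C_*\epsilon^2$. Choose $\epsilon$ so that the right-hand side of \eqref{close} is at most $\min\{\delta^2/2,\epsilon\}$.

The inequalities in \eqref{boot} are then strict at $T=0$. If they hold for some $T<T_{\max}$, they are strict for that $T$, by \eqref{close} and Lemma \ref{L-rho}. The quantities involved are continuous in $T$, so \eqref{boot} holds for every $T<T_{\max}$.

Consequently \eqref{T1}, \eqref{rho} and \eqref{close} hold on $[0,T_{\max})$. They bound $\|(\rho,\bU)\|_N$ and $\|\rho^{-1}\|_{L^\infty}$ on bounded time intervals, so $T_{\max}=\infty$ by Lemma \ref{L-local}. Letting $T\to\infty$ in \eqref{close} gives \eqref{T4}. The estimate \eqref{rho} with $s=N$ and $Y_N\le\epsilon$ gives \eqref{T2}.

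To prove \eqref{T3}, put $q:=\frac{N-M}{r+1}$ and $b:=M_\rho\|(\bu_0,p_0,\bh_0)\|_M^2$. Taking $s=M$ in \eqref{high} gives $\|\bU(t)\|_M^2\lesssim b$, which settles the case $b=0$. Taking $s=M$ in \eqref{decay} gives $\|\bU(t)\|_M^2\lesssim t^{-q}$. For $b>0$ we conclude that
\[
\|(\bu,p,\bh)(t)\|_M^2\lesssim\min\{t^{-q},b\}\le2^q\big(t+b^{-1/q}\big)^{-q},
\]
which is \eqref{T3}. \qed

\end{document}
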